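\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Pretty good fractional revival in paths and cycles:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of pretty good fractional revival in paths and cycles, first stated by Chan, Drazen, Eisenberg, Kempton and Lippner. Both graphs are handled by one criterion, which concerns regular polygons of roots of unity. The only results we quote are Kronecker's approximation theorem and the degree of a cyclotomic field. The proof shows that the original list for paths omits two infinite families, and we give the complete list.
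\end{abstract}

\section{Introduction}

The quantum walk on a graph with adjacency matrix $A$ evolves by the unitary matrices
\[
U(t)=e^{\ii tA}.
\]
Since Bose \cite{Bose} proposed spin chains as quantum wires, a basic question has been where the walk can take a state that starts at a vertex $a$. If the whole state can be moved to another vertex $b$, one speaks of \emph{perfect state transfer}. If it can be moved to a superposition of $a$ and $b$, one speaks of \emph{fractional revival}. Both are rare. For example, a path with more than four vertices has neither \cite{CCTVZ}.

More examples appear when the target need only be approached. This leads to \emph{pretty good state transfer} (PGST) \cite{GKSS,VZ}, which was classified for paths in \cite{GKSS,CGvB,vB} and for cycles in \cite{PB}. It also leads to \emph{pretty good fractional revival} (PGFR), which Chan, Drazen, Eisenberg, Kempton and Lippner \cite{CDEKL} introduced and studied on the same graphs. We prove the following two theorems.

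\begin{theorem}\label{thm:path}
Let $a<b$ be vertices of the path $P_n$, labeled $1,\dots,n$, and put $N=n+1$. There is PGFR between $a$ and $b$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $a+b=N$, and $N$ is a prime power.
\item[(ii)] $a+b=N$, $N=p\,2^k$ with $p$ an odd prime and $k\ge1$, and $2^{k-1}\mid a$.
\item[(iii)] $a+b=N$, $N=p\,q^k$ with $p,q$ distinct odd primes and $k\geq 1$, and $q^k\mid a$.
\item[(iv)] $N=5\cdot2^k$ with $k\ge0$, and $(a,b)$ is $(2^k,3\cdot2^k)$ or $(2\cdot2^k,4\cdot2^k)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cycle}
There is PGFR between vertices $a$ and $b$ of the cycle $C_n$ if and only if $n=2p^k$ with $p$ prime and $k\ge1$, and $b\equiv a+n/2\pmod n$.
\end{theorem}

Theorem \ref{thm:cycle} is Theorem 1.2 of \cite{CDEKL}. Theorem \ref{thm:path} differs from the classification in Theorems 1.1 and 3.1 of \cite{CDEKL}, because that classification is false as stated. (We refer throughout to the arXiv version, and have not compared it with the journal text.) It asserts that a symmetric pair of vertices has PGFR only when it has PGST. This omits case (iii), and it omits case (i) when $N$ is an odd prime power that is not prime. The smallest counterexample is $P_8$, which we check by hand at the end of Section \ref{sec:paths}. For all other pairs, Theorem \ref{thm:path} agrees with Theorem 3.1 of \cite{CDEKL}.

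The proof in \cite{CDEKL}, the only earlier one known to us, relies on the PGST classifications for paths and cycles. It also uses a walk-count description of fractional cospectrality from \cite{Fund}, a theorem of Lenstra on vanishing sums, and separate computations with cyclotomic polynomials. We need none of these. The candidate pairs in a path are found by comparing four cosines. Every remaining nonexistence claim follows from the fact that a regular polygon sums to zero. Every existence claim is proved by writing down the limiting phases.

Several ingredients come from earlier work. Kronecker's theorem has been the standard tool here since \cite{GKSS,VZ}, and the closure of $\{U(t)\}$ is used explicitly in \cite{Lap,Irr}. Polygon relations, written as cosine identities, are the obstructions in \cite{vB,PB,CDEKL}. Our use of the residue classes of $1$ and $2$ follows van Bommel \cite{vB}, and playing two primes against each other follows the treatment of cycles in \cite{CDEKL}. Lemma \ref{lem:polygons} is classical. The main savings come from Theorem \ref{thm:criterion}, which serves all cases at once, and from the proof of Lemma \ref{lem:pairs}.

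\section{Pretty good fractional revival}\label{sec:pgfr}

\begin{definition}
There is \emph{PGFR} between distinct vertices $a$ and $b$ if some matrix $M$ in the closure of $\{U(t):t\in\mathbb R\}$ satisfies $Me_a=\alpha e_a+\beta e_b$ with $\beta\ne0$.
\end{definition}

This agrees with \cite{CDEKL}, where $M$ is required to be block diagonal with a non-diagonal block on $\{a,b\}$. Indeed, $M$ is symmetric and unitary, so $e_a=M\overline Me_a=\bar\alpha Me_a+\bar\beta Me_b$, and hence $Me_b$ is also supported on $\{a,b\}$ (compare \cite{CCTVZ}). In particular the definition is symmetric in $a$ and $b$. Restricting to $t>0$ changes nothing, since $U(-t)=\overline{U(t)}$.

We treat the two graphs together. Let $L=n$ for the cycle and $L=2N$ for the path, and let $\zeta=e^{2\pi\ii/L}$. For $j\in\Z_L$ put
\[
\lambda_j=\zeta^j+\zeta^{-j},\qquad
x_j(v)=\begin{cases}\zeta^{jv}&\text{on the cycle,}\\ \sin(\pi jv/N)&\text{on the path.}\end{cases}
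\]
Then $Ax_j=\lambda_jx_j$, and the $x_j$ span $\C^n$. On the path $x_0=x_N=0$ and $x_{-j}=-x_j$, but it is convenient to keep all $L$ indices.

Let $\T$ be the unit circle. Call $f:\Z_L\to\T$ \emph{attainable} if $e^{\ii t\lambda_j}\to f(j)$ for all $j$ along some sequence of times $t$. This notion depends only on $L$. By compactness, the closure of $\{U(t)\}$ consists of the matrices $M$ with $Mx_j=f(j)x_j$ for an attainable $f$. Since $M$ is symmetric, $x_j^TMe_a=f(j)x_j(a)$. So there is PGFR between $a$ and $b$ if and only if
\begin{equation}\label{eq:pgfr}
f(j)\,x_j(a)=\alpha\,x_j(a)+\beta\,x_j(b)\qquad\text{for all }j\in\Z_L
\end{equation}
holds for some attainable $f$ and some $\alpha,\beta$ with $\beta\neq0$. In that case $|\alpha|^2+|\beta|^2=1$, because $M$ is unitary.

\subsection{A spectral criterion}

We use Kronecker's theorem \cite[Chapter 3]{LZ} in the following form.

\begin{lemma}[Kronecker]\label{lem:kronecker}
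A function $f:\Z_L\to\T$ is attainable if and only if $\prod_jf(j)^{\ell_j}=1$ for all integers $\ell_j$ with $\sum_j\ell_j\lambda_j=0$.
\end{lemma}

For a prime $p\mid L$, a \emph{$p$-gon} is a coset $j+(L/p)\Z$ in $\Z_L$. A \emph{polygon} is a $p$-gon for some such $p$. The numbers $\zeta^j$ sum to zero over any polygon, and hence so do the $\lambda_j$. The next lemma is due to R\'edei, de Bruijn and Schoenberg (see \cite{LL}). We include the standard proof.

\begin{lemma}\label{lem:polygons}
An integer vector $\ell$ with $\sum_{j\in\Z_L}\ell_j\zeta^j=0$ is an integer combination of indicator vectors of polygons.
\end{lemma}

\begin{proof}
For each prime $p\mid L$, let $p^e$ be the largest power of $p$ dividing $L$. Call $j$ \emph{$p$-small} if its least nonnegative residue modulo $p^e$ is less than $p^{e-1}$. Let $B$ be the set of $j$ that are not $p$-small for any $p$. By the Chinese remainder theorem, $|B|=\varphi(L)$.

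A $p$-gon has exactly one $p$-small member, and its members are congruent modulo $L/p^e$. So, by subtracting multiples of $p$-gons, we can clear the $p$-small entries of any integer vector $\ell$ without disturbing those already cleared for other primes. Doing this for each prime leaves a vector supported on $B$, with the same value of $\sum_j\ell_j\zeta^j$. In particular the powers $\zeta^j$ with $j\in B$ span $\Q(\zeta)$. This field has degree $\varphi(L)$, so they are linearly independent. If the sum is zero, the vector that is left is therefore zero.
\end{proof}

Call $g:\Z_L\to\T$ \emph{balanced} if its product over every polygon is $1$.

\begin{theorem}\label{thm:criterion}
\leavevmode
\begin{enumerate}
\item[(a)] If $g$ is balanced, then $f(j)=g(j)g(-j)$ is attainable.
\item[(b)] Let $m\mid L$. Suppose that $f$ is attainable and is constant on each of $1+m\Z$ and $2+m\Z$, with $f(1)\ne f(2)$. Then every prime divisor of $L/m$ equals the multiplicative order of $f(1)/f(2)$. In particular, $L/m$ has at most one prime divisor.
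\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\sum_j\ell_j\lambda_j=0$, then $\sum_j(\ell_j+\ell_{-j})\zeta^j=0$. Lemma \ref{lem:polygons} gives
\[
\prod_jf(j)^{\ell_j}=\prod_jg(j)^{\ell_j+\ell_{-j}}=1,
\]
so Lemma \ref{lem:kronecker} applies.

(b) If a prime $p$ divides $L/m$, then the $p$-gon through $1$ lies in $1+m\Z$. The $\lambda_j$ sum to zero over it, so $f(1)^p=1$. Likewise $f(2)^p=1$. Thus $f(1)/f(2)$ is a $p$th root of unity other than $1$.
\end{proof}

\section{Paths}\label{sec:paths}

In this section $L=2N$. After reflecting the path if necessary, we may assume that $a<b$ and $a+b\le N$. We first find the candidate pairs, and then decide which of them have PGFR.

\subsection{Fractional cospectrality}

\begin{lemma}\label{lem:pairs}
If there is PGFR between $a$ and $b$ and $a+b<N$, then $b=3a$ and $N=5a$.
\end{lemma}

\begin{proof}
Take squared absolute values in \eqref{eq:pgfr} and use $1-|\alpha|^2=|\beta|^2$. This gives
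\[
x_j(a)^2-x_j(b)^2=c\,x_j(a)x_j(b),\qquad c=2\operatorname{Re}(\alpha\bar\beta)/|\beta|^2,
\]
which is the fractional cospectrality condition of \cite{Fund}. Let $\gamma_s$ be the function $j\mapsto\cos(\pi js/N)$ on $\Z_L$, and let $h=\min(2b,\,2N-2b)$, so that $\gamma_{2b}=\gamma_h$. By the product formula for sines, the identity above reads
\[
\gamma_h-\gamma_{2a}=c\,(\gamma_{b-a}-\gamma_{a+b}).
\]
The functions $\gamma_0,\dots,\gamma_N$ are linearly independent, since they involve disjoint sets of characters of $\Z_L$. We have $0<2a<h\le N$ and $0<b-a<a+b<N$. Hence $2a=b-a$ and $h=a+b$. The first equation gives $b=3a$. The second then gives $2N-6a=4a$.
\end{proof}

Put $d=N/\gcd(a,N)$, so that $x_j(a)=0$ exactly when $d\mid j$. Since $a<N/2$, we have $d\ge3$.

\begin{corollary}\label{cor:phases}
There is PGFR between $a$ and $b$ if and only if there is an attainable $f$ with $f(1)\ne f(2)$ for which one of the following holds.
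\begin{enumerate}
\item[(S)] $a+b=N$, and $f$ is constant on the odd non-multiples of $d$ and on the even non-multiples of $d$.
\item[(A)] $N=5a$, $b=3a$, and $f$ is constant on $\{j\equiv\pm1\bmod5\}$ and on $\{j\equiv\pm2\bmod5\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:pairs} only these two kinds of pair can occur. For both of them $x_j(b)=r_jx_j(a)$. In the first case $r_j=(-1)^{j+1}$. In the second, $r_j=1+2\cos(2\pi j/5)$ and $d=5$. So \eqref{eq:pgfr} says that $f(j)=\alpha+\beta r_j$ whenever $d\nmid j$. For these $j$, the number $r_j$ takes just the two distinct values $r_1$ and $r_2$, and it does so on the two sets named.
\end{proof}

\subsection{Eigenvalue condition}

\begin{proof}[Proof of Theorem \ref{thm:path}, necessity]
Let $f$ be as in Corollary \ref{cor:phases}. In case (A), Theorem \ref{thm:criterion}(b) with $m=5$ shows that $L/5=2a$ is a power of $2$. This is (iv).

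In case (S), Theorem \ref{thm:criterion}(b) applies with $m=4$ if $4\mid d$, and with $m=2p$ for each odd prime $p\mid d$. Indeed, for these $m$ each of the classes $1+m\Z$ and $2+m\Z$ has a single parity and contains no multiple of $d$.

Suppose that (i) fails, so that $N$ is not a prime power. Then $4\nmid d$, since otherwise $m=4$ would make the even number $N/2$ a power of $2$. As $d\ge3$, some odd prime $p$ divides $d$. Taking $m=2p$ gives $N=p\,q^k$, where $k\ge1$ and the prime $q\ne p$ is the order of $f(1)/f(2)$.

If $q=2$, then $d\mid2p$. This means that $2^{k-1}\mid a$, which is (ii). If $q$ is odd, then $q\nmid d$, since otherwise $m=2q$ would show that $f(1)/f(2)$ also has order $p$. Hence $d=p$ and $q^k\mid a$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}, sufficiency]
In each case we give a balanced $g$ such that $f(j)=g(j)g(-j)$ is as in Corollary \ref{cor:phases}. By Theorem \ref{thm:criterion}(a), this is enough.

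\smallskip\noindent
\emph{Case (i) with $N=q^k$ odd, and case (iii).} Let $\omega=e^{2\pi\ii/q}$. Put $u(j)=1$, except that in case (iii) we put $u(j)=1-p$ when $p\mid j$. Define
\[
g(j)=\omega^{(-1)^ju(j)}.
\]
The two members of a $2$-gon $\{j,j+N\}$ have opposite parity and the same value of $u$. On a $q$-gon, $g$ is constant, and $g^q=1$. In case (iii), a $p$-gon has a single parity and meets each residue class modulo $p$ once, so $u$ sums to zero on it. Thus $g$ is balanced. We have $f(j)=\omega^{2(-1)^j}$ for all $j$ in case (i), and for all non-multiples of $d=p$ in case (iii). Since $\omega^2\ne\omega^{-2}$, condition (S) holds.

\smallskip
In the remaining cases, $g=-1$ on a set $T$ with $T+N=T$, and $g=1$ elsewhere. The product over a $2$-gon is then $1$. So $g$ is balanced provided that every other polygon meets $T$ in an even number of points. Moreover, $f(j)=-1$ if exactly one of $j$ and $-j$ lies in $T$, and $f(j)=1$ otherwise.

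\smallskip\noindent
\emph{Case (i) with $N=2^k\ge4$.} Take $T=\{j\equiv1\bmod4\}$. There are no other polygons, and $f(j)=(-1)^j$ for all $j$. So (S) holds.

\smallskip\noindent
\emph{Case (ii).} Let $R$ be whichever of $\{1,\dots,\frac{p-1}2\}$ and $\{0,1,\dots,\frac{p-1}2\}$ has even size. Let $T$ consist of the even $j$ whose residue modulo $p$ lies in $R$. A $p$-gon has a single parity and meets each residue class modulo $p$ once, so it contains $0$ or $|R|$ points of $T$. We have $f(j)=1$ for odd $j$, and $f(j)=-1$ for even $j$ not divisible by $2p$. Since $d\mid2p$, condition (S) holds.

\smallskip\noindent
\emph{Case (iv).} Take $T=\{j\equiv0,1\bmod5\}$. A $5$-gon meets each residue class modulo $5$ once, so it contains two points of $T$. We have $f(j)=-1$ exactly when $j\equiv\pm1\bmod 5$. So (A) holds.
\end{proof}

\begin{remark}
The counterexample $P_8$ can be checked directly. Its eigenvalues of odd index are $\lambda_1$, $\lambda_3=1$, $\lambda_7=2-\lambda_1^2$ and $\lambda_5=-\lambda_1-\lambda_7$. Those of even index are their negatives. As $\lambda_1=2\cos(\pi/9)$ is cubic, $\lambda_1,\lambda_3,\lambda_7$ are linearly independent over $\Q$. So their phases $e^{\ii t\lambda_j}$ can all be made to approach $\omega=e^{2\pi\ii/3}$. The phase of $\lambda_5$ then approaches $\omega^{-2}=\omega$, and the phases of even index approach $\bar\omega$. Hence
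\[
U(t)\,e_1\longrightarrow-\tfrac12\,e_1+\tfrac{\sqrt3}{2}\,\ii\,e_8,
\]
although $N=9$ is not of the form $p\,2^k$.

The argument in \cite{CDEKL} takes the relations from \cite{vB} to have coefficient sum $\pm1$. When $N$ is odd and composite, that sum is $N/p$ for a prime $p\mid N$. It is odd, which rules out PGST, but it is not $\pm1$.
\end{remark}

\section{Cycles}

Now $L=n$, and no further construction is needed.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
On the cycle, \eqref{eq:pgfr} reads $f(j)=\alpha+\beta\zeta^{j(b-a)}$. An attainable $f$ has $f(1)=f(-1)$, because $\lambda_1=\lambda_{-1}$. So PGFR forces $\zeta^{2(b-a)}=1$, which means that $n=2N$ is even and $b\equiv a+N$. For such a pair the condition becomes $f(j)=\alpha+(-1)^j\beta$. Thus there is PGFR if and only if some attainable $f$ takes one value on the odd $j$ and a different value on the even $j$.

If such an $f$ exists, Theorem \ref{thm:criterion}(b) with $m=2$ shows that $N\geq 2$ is a prime power. Conversely, for each prime power $N\ge3$ we constructed such an $f$ on $\Z_{2N}$ in case (i) of Theorem \ref{thm:path}. For $N=2$ the $\lambda_j$ are $2,0,-2,0$, and the time $t=\pi/2$ gives $f(j)=(-1)^{j+1}$.
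\end{proof}

\end{document}
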